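\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cc{\mathbb C}
\def\oc{\overline{\mathbb C}}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\la{\lambda}
\def\hf{\hat f}
\def\chf{\mathcal H_f}
\def\chk{\hat{\mathcal K}_f}
\def\re{\operatorname{Re}}

\title{A short proof of density of horospheres\\ in dynamical laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and the main result}

\subsection{Introduction, outline of the argument and plan of the paper}

In 1997 M.~Lyubich and Y.~Minsky \cite{lm} added a new line to Sullivan's
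dictionary. They attached to every rational function $f$ a hyperbolic
lamination $\chf$, on which $f$ acts by a homeomorphism $\hf$. The quotient
$\chf/\hf$ is the counterpart of the hyperbolic 3-manifold of a Kleinian
group, and its leaves are foliated by horospheres.

A.~Glutsyuk \cite{gl} proved that, once the isolated leaves are removed, the
horospheres associated to repelling periodic points are dense in the quotient,
unless $f$ is conformally conjugate to one of the following maps:
\begin{equation}
z^{\pm d},\qquad \pm(\text{a Chebyshev polynomial}),\qquad
\text{a Latt\`es map}.\label{list}
\end{equation}
We call such $f$ \emph{exceptional}. This is the principal theorem of
\cite{gl}. The results obtained there for critically-nonrecurrent maps are
deduced from it and from a separate accumulation theorem, which we do not
discuss.

We give a short proof of Glutsyuk's theorem in its full generality
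(Theorem~\ref{main}). The whole argument deals with one meromorphic function,
the Poincar\'e function $\phi$ of the repelling point $a$. It has three steps.

\begin{itemize}
\item[--] The dilations that preserve the closure of a horosphere form a closed
subgroup $G\subset\rr_+$. An explicit limit shows that $|\phi'(w)|\in G$ for
every simple root $w$ of the equation $\phi=a$. If $G=\rr_+$, the horosphere is
dense.

\item[--] If $G$ is discrete, then the germ $\psi$ defined by
$\phi\circ\psi=\phi$, $\psi(0)=w$, is affine. Otherwise its first nonlinear
Taylor coefficient, suitably normalized, would be both real and purely
imaginary.

\item[--] If all these germs are affine, then $\phi$ is periodic and
finite-to-one modulo its periods. Hence $f$ is exceptional.
\end{itemize}

Several ideas come from earlier work. The nonzero roots $w$ form the set
$\Pi_a$ of \cite{gl}, and the numbers $\ln|\phi'(w)|$ are the values of the
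basic cocycle studied there. The use of a semigroup of heights, the accumulation
of the leaf to itself along the orbit of $w$, and the plan of proving that
$\psi$ is affine are due to Glutsyuk \cite[Section 2]{gl}. The link between
density of horospheres and non-discreteness of a group of lengths is familiar
in negative curvature, see F.~Dal'Bo \cite{db}. Periodic Poincar\'e functions
were classified by J.~F.~Ritt \cite{ritt}. The passage from an affine $\psi$ to
Ritt's theorem was used by A.~Eremenko and S.~van Strien \cite{evs} and by
Z.~Ji and J.~Xie \cite{jx}. Our third step is an easy case of that theorem, and
we prove it directly. Results on moduli of multipliers that are related to the
non-discreteness of $G$ were obtained in \cite{jx}, by arithmetic methods in
\cite{jxz}, and in \cite{os} for hyperbolic maps whose Julia set does not lie
in a circle. We use none of them.

The main simplification is the second step. It is a computation with one Taylor
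coefficient, which treats Julia sets contained in a circle together with all the
others. It replaces the study of the real-analytic hull of the backward orbits
in \cite[2.2, 2.4]{gl}. Further, $G$ is a semigroup by its definition, so we need
neither the basic cocycle with its addition formula, nor the convergence
criterion for the laminar topology. Finally, the third step replaces both the
construction of a Euclidean metric on the lamination in \cite[2.3]{gl} and the
theorem of V.~Kaimanovich and M.~Lyubich \cite{kl} on Euclidean laminations.

Besides classical function theory, we quote two results. One is the standard
description of the maps (\ref{list}). The other is the density of the
non-isolated \emph{leaves}, which is quoted in \cite{gl} as well and holds
whether or not $f$ is exceptional. They are recalled in 1.2 and 1.3. The theorem
is stated in 1.4 and proved in Section~2. Throughout, $f:\oc\to\oc$ is a rational
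function with $\deg f\geq2$, and $\rr_+$ is the multiplicative group of positive
numbers.

\subsection{Background material 1: Poincar\'e functions and exceptional maps}

Let $a\in\cc$ be a repelling periodic point of $f$ of period $p$. Set $F=f^p$
and $\la=F'(a)$, so that $|\la|>1$. The \emph{Poincar\'e function} of $a$ is the
meromorphic function $\phi$ on $\cc$ such that
\begin{equation}
\phi(\la t)=F(\phi(t)),\qquad \phi(0)=a,\qquad \phi'(0)=1.\label{poin}
\end{equation}
Its image is $\oc\setminus\mathcal E$, where $\mathcal E$ is the set of the (at
most two) points with finite grand orbit \cite[\S1]{mi}. The set $\mathcal E$
is the same for $f$ and for its iterates, and so is the postcritical set. We
write $d_f(z)$ for the local degree of $f$ at $z$.

\begin{theorem}[{\cite[\S2, Lemmas 3.4, 3.8, Theorem 4.1]{mi}}]\label{tmil}
The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is exceptional;
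\item[(ii)] $f\circ\Theta=\Theta\circ L$ for some affine self-map $L$ of a
cylinder or torus $\cc/\Lambda$ and some finite-to-one holomorphic map
$\Theta:\cc/\Lambda\to\oc\setminus\mathcal E$;
\item[(iii)] there is a function $\rho:\oc\setminus\mathcal E\to\{1,2,\dots\}$,
equal to $1$ off the postcritical set, such that $\rho\circ f=d_f\cdot\rho$.
\end{enumerate}
For such $f$ the postcritical set is finite.
\end{theorem}

The torus case of (ii) is the definition of a Latt\`es map. We also need the
following well-known fact.

\begin{corollary}\label{iter}
If an iterate $F=f^p$ is exceptional, then so is $f$.
\end{corollary}

\begin{proof}
Take $\rho$ as in (iii) for $F$ and set $s=(\rho\circ f)/(d_f\cdot\rho)$. The
identity $d_F(f(z))\,d_f(z)=d_f(F(z))\,d_F(z)$ gives $s\circ F=s$. Now $s=1$ off
a finite set, and each point of $\oc\setminus\mathcal E$ has infinitely many
iterated preimages. Hence $s\equiv1$, which is (iii) for $f$.
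\end{proof}

\subsection{Background material 2: the hyperbolic lamination and its horospheres}

The following definitions come from \cite{lm}, see also \cite[1.3, 1.4]{gl}.
Let $\chk$ be the space of sequences $\Xi=(\xi_0,\xi_{-1},\dots)$ of nonconstant
meromorphic functions on $\cc$ with $f\circ\xi_{-j-1}=\xi_{-j}$. Convergence in
$\chk$ means locally uniform convergence of each term in the spherical metric.
Termwise composition with $f$ is a homeomorphism $\hf$ of $\chk$, whose inverse
is the shift. It commutes with the affine changes of variable
$\Xi(t)\mapsto\Xi(ct+b)$.

Consider the quotient $\chk/S^1$ by the rotations of the variable $t$. The
\emph{leaf} of $\Xi$ consists of the classes of all the sequences $\Xi(ct+b)$.
It is parametrized by the points $(b,|c|)$ of the upper half-space, and its
\emph{horospheres} are the sets $|c|=\mathrm{const}$. The hyperbolic lamination
$\chf\subset\chk/S^1$ is the closure of the union of the leaves of those $\Xi$
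that uniformize a parabolic leaf in the space of regular backward orbits of $f$.
Thus $\chf$ is a closed $\hf$-invariant union of leaves. The leaves and the
horospheres of $\chf/\hf$ are the images of those of $\chf$.

\begin{definition}\label{dleaf}
Let $a$, $p$, $\la$, $\phi$ be as in (\ref{poin}). Let $\Phi\in\chk$ be the
sequence whose term with index $-jp$ is $\phi(\la^{-j}t)$ for every $j\geq0$;
these terms determine the others. The leaf $H$ of $\Phi$ is contained in $\chf$.
Both $H$ and its image $H/\hf\subset\chf/\hf$ are said to be \emph{associated}
to $a$.
\end{definition}

By (\ref{poin}),
\begin{equation}
(\hf^{\pm p}\Phi)(t)=\Phi(\la^{\pm1}t).\label{fphi}
\end{equation}
A point of $\oc$ is called \emph{branch-exceptional} if only finitely many of
its backward orbits avoid the critical points of $f$.

\begin{theorem}[{\cite[Section 2 and the last proposition of Section 4]{klr}}]
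\label{tmin}
The isolated leaves of $\chf$ are the finitely many leaves associated to
branch-exceptional repelling periodic points. Let $\chf'$ be the union of the
other leaves. Then every leaf of $\chf'$ is dense in $\chf'$.
\end{theorem}

This is the corrected form of \cite[Proposition 7.6]{lm}. It is stated in
\cite{klr} for the affine lamination $\chf/\rr_+$. The two formulations are
equivalent, since the projection $\chf\to\chf/\rr_+$ is open and the leaves of
$\chf$ are the full preimages of the affine leaves.

\subsection{The main result}

\begin{theorem}[Glutsyuk]\label{main}
Suppose that the rational function $f$ is not exceptional. Let $H$ be a
non-isolated leaf associated to a repelling periodic point of $f$. Then every
horosphere of $H/\hf$ is dense in $\chf'/\hf$.
\end{theorem}

\begin{remark}
The list (\ref{list}) is understood in the usual sense of Theorem~\ref{tmil}.
It includes the negatives of the Chebyshev polynomials and the Latt\`es maps
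arising from torus rotations of orders 3, 4 and 6. These are not spelled out in
\cite[1.2]{gl}, but they have to be included: the conclusion fails for every
exceptional map (Remark~\ref{sharp}).
\end{remark}

\section{Density of horospheres. Proof of Theorem \ref{main}}

\subsection{The plan of the proof}

Let $H$ be associated to the point $a$. Conjugating $f$, we may assume that
$a\neq\infty$. We keep the notation $p$, $F$, $\la$, $\phi$, $\Phi$ of
Section~1. For $r>0$ let $g_r$ be the homeomorphism $\Xi(t)\mapsto\Xi(rt)$ of
$\chk$, and set
$$\mathcal S_r=\{(\hf^n\Phi)(ct+b)\ |\ n\in\zz,\ b\in\cc,\ |c|=r\}
=g_r\mathcal S_1.$$
The horospheres of $H/\hf$ are exactly the projections of the sets
$\mathcal S_r$. Set
$$X=\overline{\mathcal S_1}\subset\chk,\qquad
G=\{r>0\ |\ g_rX\subset X\},$$
$$Z=\{w\in\cc\ |\ \phi(w)=a,\ \phi'(w)\neq0\}.$$
Equation (\ref{poin}) and its derivative show that $\la Z\subset Z$.

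For each $w\in Z$ there is a univalent function $\psi_w$ on a small disk $D_w$
centered at $0$ such that
$$\phi\circ\psi_w=\phi,\qquad \psi_w(0)=w,\qquad \psi_w'(0)=1/\phi'(w).$$
Applying $F^n$ to the first equality gives
\begin{equation}
\phi(\la^n\psi_w(t))=\phi(\la^nt)\qquad\text{for all } n\geq0,\ t\in D_w.
\label{key}
\end{equation}

\begin{lemma}\label{lgroup}
The set $G$ is a closed subgroup of $\rr_+$, and $|\phi'(w)|\in G$ for every
$w\in Z$.
\end{lemma}

\begin{lemma}[Main Lemma]\label{laff}
If $G$ is discrete, then $\psi_w$ is affine for every $w\in Z$.
\end{lemma}

\begin{lemma}\label{lper}
If $a$ is not branch-exceptional and $\psi_w$ is affine for every $w\in Z$,
then $f$ is exceptional.
\end{lemma}

These lemmas are proved in 2.2, 2.3 and 2.4 respectively.

\begin{proof}[Proof of Theorem \ref{main} modulo Lemmas \ref{lgroup}--\ref{lper}]
The leaf $H$ is not isolated, so $a$ is not branch-exceptional
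(Theorem~\ref{tmin}). By the three lemmas, $G$ is a closed non-discrete subgroup
of $\rr_+$, that is, $G=\rr_+$. Hence $\overline{\mathcal S_r}=g_rX=X$ for all
$r>0$, and the closure of each $\mathcal S_r$ contains all the others.
Projecting to $\chf/\hf$, we see that the closure of each horosphere of $H/\hf$
contains the whole leaf $H/\hf$. This leaf is dense in $\chf'/\hf$ by
Theorem~\ref{tmin}.
\end{proof}

\subsection{The group of dilations. Proof of Lemma \ref{lgroup}}

By its definition, $G$ is a closed semigroup. The set $X$ is invariant under
$\hf^{\pm1}$ and under the translations and rotations of the variable. So if $X$
contains $\Phi(ct)$, then it contains $\mathcal S_{|c|}$ and its closure
$g_{|c|}X$. Thus,
\begin{equation}
\Phi(ct)\in X\quad\text{implies}\quad|c|\in G.\label{crit}
\end{equation}
In particular, $|\la|^{\zz}\subset G$ by (\ref{fphi}).

Let $r\in G$. Since the group $\rr_+/|\la|^{\zz}$ is compact, there are integers
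$n_i\geq1$ and $m_i$ with $r^{n_i}|\la|^{m_i}\to1$. Then
$r^{-1}=\lim r^{n_i-1}|\la|^{m_i}\in G$. Hence $G$ is a group.

Now let $w\in Z$. We claim that
\begin{equation}
\Phi(t+\la^nw)\to\Phi(\phi'(w)\,t)\quad\text{in }\chk,\text{ as }n\to+\infty.
\label{limit}
\end{equation}
Let $t$ range over a compact set. For large $n$ the point
$s_n=\psi_w^{-1}(w+\la^{-n}t)\in D_w$ is defined, and
$\la^ns_n\to t/\psi_w'(0)=\phi'(w)t$ uniformly. For each fixed $j\geq0$,
identity (\ref{key}) gives, uniformly in $t$,
$$\phi\bigl(\la^{-j}(t+\la^nw)\bigr)=\phi\bigl(\la^{n-j}\psi_w(s_n)\bigr)
=\phi(\la^{n-j}s_n)\to\phi\bigl(\la^{-j}\phi'(w)t\bigr).$$
So the terms with indices $-jp$ in (\ref{limit}) converge. The other terms are
their images under iterates of $f$, and (\ref{limit}) follows. Its left-hand
side lies in $\mathcal S_1$. Therefore $|\phi'(w)|\in G$, by (\ref{crit}). \qed

\subsection{Local symmetries of the Poincar\'e function. Proof of the Main
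Lemma \ref{laff}}

The map $\psi_0$ is the identity. Fix $w\in Z\setminus\{0\}$ and write
$\psi=\psi_w$. We first show that for each $z\in Z$ and all $n$ large enough
(depending on $z$)
\begin{equation}
\la^n\psi(\la^{-n}z)\in Z\qquad\text{and}\qquad
|\psi'(\la^{-n}z)|=|\psi'(0)|.\label{two}
\end{equation}
Set $z_n=\la^n\psi(\la^{-n}z)$. Identity (\ref{key}) and its derivative at
$t=\la^{-n}z$ read
$$\phi(z_n)=\phi(z)=a,\qquad \phi'(z_n)\,\psi'(\la^{-n}z)=\phi'(z)\neq0.$$
Hence $z_n\in Z$, and $|\psi'(\la^{-n}z)|\in G$ by Lemma~\ref{lgroup}. These
elements of the discrete group $G$ converge to $|\psi'(0)|>0$, so they are
eventually equal to it. This proves (\ref{two}).

From now on we use only (\ref{two}) and the inclusions $\psi(0)\in Z$,
$\la Z\subset Z$. They persist when $Z$ is replaced by $Z/w$ and $\psi(t)$ by
$\psi(wt)/w$. So we may assume that $\psi(0)=1\in Z$.

Suppose that $\psi$ is not affine. Then
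$$\psi'(t)/\psi'(0)=1+ct^k+O(t^{k+1}),\qquad c\neq0,\quad k\geq1,$$
and $\ln|\psi'(t)/\psi'(0)|=\re(ct^k)+O(|t|^{k+1})$. Substitute $t=\la^{-n}z$
with $z\in Z$ and multiply by $|\la|^{nk}$. By (\ref{two}), we get
$$\re\bigl(cz^k(|\la|/\la)^{nk}\bigr)\to0,\quad\text{as }n\to+\infty.$$
Along some subsequence $(|\la|/\la)^n\to1$. Hence $\re(cz^k)=0$ for all
$z\in Z$. Taking $z=1$ shows that \emph{$c$ is purely imaginary}, and
consequently
\begin{equation}
z^k\in\rr\qquad\text{for all } z\in Z.\label{real}
\end{equation}

Apply (\ref{real}) to the points $\la$ and $\la^n\psi(\la^{-n})$ of $Z$. We find
that $\la^k$ is real, and then that $\psi(\la^{-n})^k$ is real for large $n$.
Since $\psi(\la^{-n})\to1$, the number $\psi(\la^{-n})$ itself is real for large
$n$. Taking $n$ divisible by $k$, we see that $\psi$ is real on a sequence of
nonzero real points tending to $0$. By the identity theorem
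$\overline{\psi(\bar t)}=\psi(t)$, so the Taylor coefficients of $\psi$ are
real. In particular, \emph{$c$ is real}. Thus $c=0$, a contradiction. \qed

\subsection{Periods of the Poincar\'e function. Proof of Lemma \ref{lper}}

\noindent{\bf Claim.} {\it There are pairwise distinct points
$v_j\in\oc\setminus\{a\}$, defined for all large $j$, such that
$\la^j\phi^{-1}(v_j)\subset Z$. In particular, $Z\neq\{0\}$.}

\begin{proof}
Since $a$ is not branch-exceptional, it has a backward orbit
$(a,a_{-1},a_{-2},\dots)$ that avoids the critical points of $f$ and leaves the
cycle of $a$. Set $v_j=a_{-jp}$. For large $j$ these points are not periodic,
and hence they are distinct from each other and from $a$. The map $F^j$ is
locally univalent at $v_j$ and sends it to $a$.

A forward $F$-orbit that contains some $v_j$ ends at $a$, and so it is finite.
Therefore, for large $j$ the point $v_j$ lies on none of the finitely many
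critical orbits of $F$. Take such a $j$ and let $\phi(t_0)=v_j$. The identity
$\phi(t)=F^n(\phi(\la^{-n}t))$ with $n$ large shows that $\phi$ is locally
univalent at $t_0$. Then so is $\phi(\la^jt)=F^j(\phi(t))$, whose value at $t_0$
is $a$. Thus $\la^jt_0\in Z$.

By Picard's theorem $\phi$ takes one of these values $v_j$, necessarily at a
point $t_0\neq0$. Hence $Z\neq\{0\}$.
\end{proof}

Let $w\in Z$. By assumption $\psi_w(t)=bt+w$ with $b\neq0$. Identity (\ref{key})
then extends to all $t\in\cc$, and its cases $n=0,1$ give
$$\phi(bt+w)=\phi(t)=\phi(bt+\la w).$$
So $(\la-1)w$ belongs to the group $\Lambda$ of periods of $\phi$:
\begin{equation}
(\la-1)Z\subset\Lambda.\label{periods}
\end{equation}
The group $\Lambda$ is discrete, and it is nonzero by the Claim. By
(\ref{poin}), $\la\Lambda\subset\Lambda$, and $\phi$ descends to a holomorphic
map $\Theta:\cc/\Lambda\to\oc\setminus\mathcal E$ with
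$F(\Theta(t))=\Theta(\la t)$.

Let us check that $\Theta$ is finite-to-one. This is automatic if $\cc/\Lambda$
is a torus. Otherwise $\Lambda=\omega\zz$, the multiplier $\la$ is an integer,
and $\phi(t)=R(e^{2\pi it/\omega})$ with $R$ meromorphic on $\cc\setminus\{0\}$.
By the Claim and (\ref{periods}), each solution of $R(u)=v_j$ satisfies
$u^{\la^j(\la-1)}=1$. So $R$ takes each of the infinitely many values $v_j$ only
finitely often. By the great Picard theorem $R$ extends meromorphically to $0$
and $\infty$. It is thus rational, and $\Theta$ is finite-to-one.

By Theorem~\ref{tmil} the map $F$ is exceptional, and by Corollary~\ref{iter} so
is $f$. This proves Lemma~\ref{lper} and completes the proof of
Theorem~\ref{main}. \qed

\begin{remark}\label{sharp}
No map can be removed from the list (\ref{list}); compare \cite[1.5]{gl}.
Indeed, an exceptional $f$ multiplies some flat orbifold metric $\sigma$ by a
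constant $\kappa>1$, and the cone points of $\sigma$ are the points where
$\rho>1$ \cite[\S4]{mi}. Let $a$ be a repelling periodic point that is not
branch-exceptional. Then $\rho(a)=\rho(v_j)=1$ for large $j$, so $\sigma$ is
smooth at $a$ and $|\la|=\kappa^p$. The density of $\phi^*\sigma$ is therefore
invariant under $t\mapsto\la t$ and continuous at $0$, so it is a constant
$C>0$. Each $\Xi\in\mathcal S_1$ then satisfies $\xi_0^*\sigma=C\kappa^n|dt|$
with $n\in\zz$. Comparing the densities at $t=0$ shows that $g_r\Phi\in X$ only
if $r\in\kappa^{\zz}$. Hence the horospheres of $H/\hf$ are not dense.
\end{remark}

\end{document}
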